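\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\B}{\mathbb{B}^m}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Spectral radii of composition operators]{A short proof of the spectral
radius formula for linear fractional composition operators on the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Jury's theorem that linear fractional
self-maps of the ball induce bounded composition operators on the standard
Hilbert function spaces, with the one-variable norm bounds and spectral radius.
Positivity of the de Branges--Rovnyak kernel is obtained by minimizing a
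quotient of two quadratic polynomials. The rest follows from the
Cauchy--Schwarz inequality for this kernel at a variable base point.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
A holomorphic self-map $\varphi$ of the unit ball $\B\subset\mathbb C^m$ acts
on functions through the \emph{composition operator}
\[
C_\varphi f=f\circ\varphi .
\]
On the Hardy space of the disk this operator is always bounded, and Cowen
\cite{Cowen} found its spectral radius. It is $1$ when $\varphi$ has an
interior fixed point, and otherwise it is $\alpha^{-1/2}$, where $\alpha$ is
the angular derivative at the Denjoy--Wolff point. For $m>1$ even boundedness
can fail. Jury \cite{J-lft} showed that the one-variable picture survives for
linear fractional maps: on the space with kernel $(1-\ip zw)^{-\beta}$ the
operator is bounded, and its spectral radius is $1$ or $\alpha^{-\beta/2}$.
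Our aim is a simpler proof of this result, stated in full as
Theorem~\ref{T:main}.

The proof in \cite{J-lft} has four ingredients. A theorem of Cowen and
MacCluer \cite{CM} represents $\varphi$ by a contraction of a Krein space,
which leads to a factorization of the de Branges--Rovnyak kernel. The norm
estimate of \cite{J-pams} is then applied to the iterates. Elliptic maps are
conjugated by automorphisms. Finally, the orbit of a hyperbolic map is computed
in a half-space normal form from \cite{BCD}. The last step has since been
superseded. Jury \cite{J-val} derived the formula for Schur--Agler maps from a
version of Valiron's theorem, and Arosio and Bracci \cite{AB} found the rate of
escape of the orbits of any self-map without fixed points. The shortest route
we know of in the literature combines the first three ingredients with the
theorem of Arosio and Bracci.

The proof below quotes none of these results. Two changes account for the
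saving. First, the Krein space theorem is replaced by the remark that a
quadratic polynomial with a local minimum has a positive semidefinite quadratic
part. This gives positivity of all positive powers of the kernel, so
non-integral $\beta$ needs no interpolation. Second, we apply the
Cauchy--Schwarz inequality for the kernel at a variable point $p$. At $p=0$ it
gives the norm estimate, as in \cite{J-pams}. At a fixed point it settles the
elliptic case, without automorphisms. At the boundary it becomes Julia's
inequality, and settles the parabolic and hyperbolic cases together. Apart from
elementary facts about kernels and Gelfand's formula, the only outside input is
the Denjoy--Wolff theorem, which is needed to state the result.

The rest of this section derives the norm estimates from positivity of the
kernel. Section~\ref{S:lft} proves that positivity for linear fractional maps,
and Section~\ref{S:rad} computes the spectral radius.

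\subsection{The Schur--Agler class}
We call a kernel $L(z,w)$ \emph{positive}, and write $L\succeq0$, if all the
matrices $(L(z_i,z_j))$ are positive semidefinite; see \cite{AM}. Kernels of
the form $u(z)\overline{u(w)}$ are positive. Positivity is preserved by sums,
pointwise products (Schur's theorem), pointwise limits, and substitution of a
map in both variables. By the binomial series, $(1-L)^{-\beta}\succeq0$
whenever $L\succeq0$, $|L|<1$ and $\beta>0$. We use the Cauchy--Schwarz
inequality in the following form: if $L\succeq0$, then for every $p$
\begin{equation}\label{E:CS}
L(p,p)L(z,w)-L(z,p)L(p,w)\succeq0 .
\end{equation}
(Write $L$ as a Gram kernel and project orthogonally to the vector attached to
$p$.) Taking $w=z$ gives $|L(z,p)|^2\le L(z,z)L(p,p)$.

\begin{defn}
Fix a real number $\beta\ge1$. We denote by $H^2_{m,\beta}$ the Hilbert space
of holomorphic functions on $\B$ with reproducing kernel
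\[
k_w(z)=k(z,w)=(1-\ip zw)^{-\beta},
\]
and put $e_p=k_p/\|k_p\|=(1-|p|^2)^{\beta/2}k_p$. In particular $e_0=1$.
\end{defn}

The values $\beta=1,m,m+1$ give the Drury--Arveson, Hardy and Bergman spaces.
All our operator bounds come from one standard test. For $c\ge0$,
$u:\B\to\mathbb C$ and $\psi:\B\to\B$,
\begin{equation}\label{E:test}
\begin{split}
&c^2k(z,w)-u(z)\overline{u(w)}\,k(\psi(z),\psi(w))\succeq0\\
&\qquad\Longrightarrow\quad
\|u\cdot(f\circ\psi)\|\le c\|f\|\quad\text{for all }f\in H^2_{m,\beta}.
\end{split}
\end{equation}
Indeed, the hypothesis says that $k_w\mapsto\overline{u(w)}k_{\psi(w)}$ extends
to a linear operator of norm at most $c$, and the adjoint of this operator is
$f\mapsto u\cdot(f\circ\psi)$.

\begin{lem}\label{L:mult}
For $q\in\B$, multiplication by $e_q$ is a bounded invertible operator on
$H^2_{m,\beta}$ of norm at most $\bigl((1+|q|)/(1-|q|)\bigr)^{\beta/2}$.
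\end{lem}

\begin{proof}
The kernel $\bigl(|q|^2-\ip zq\ip qw\bigr)k(z,w)$ equals
\[
|q|^2(1-\ip zw)^{1-\beta}+\bigl(|q|^2\ip zw-\ip zq\ip qw\bigr)k(z,w),
\]
which is positive by \eqref{E:CS} and because $\beta\ge1$. By \eqref{E:test},
multiplication by $\ip zq$ is an operator $M$ with $\|M\|\le|q|$. The binomial
series for $(I-M)^{\pm\beta}$ therefore converge in norm, so multiplication by
$k_q$ is invertible and has norm at most $(1-|q|)^{-\beta}$. Now multiply by
$(1-|q|^2)^{\beta/2}$.
\end{proof}

\begin{defn}
Let $\mathcal S_{m,\beta}$ be the set of holomorphic maps $\varphi:\B\to\B$
such that the kernel
\[
K(z,w)=\frac{k(z,w)}{k(\varphi(z),\varphi(w))}
=\left(\frac{1-\ip{\varphi(z)}{\varphi(w)}}{1-\ip zw}\right)^{\beta}
\]
is positive. For $\beta=1$, $K$ is the \emph{de Branges--Rovnyak kernel} of
$\varphi$, and $\mathcal S_m=\mathcal S_{m,1}$ is the \emph{Schur--Agler class}.
\end{defn}

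By Schur's theorem, $\mathcal S_m\subset\mathcal S_{m,\beta}$ when $\beta$ is
an integer. The next theorem is Littlewood's subordination principle with an
arbitrary base point. Its proof is the kernel argument of \cite{J-pams}, run at
$p$ instead of at the origin.

\begin{thm}\label{T:sub}
Let $\varphi\in\mathcal S_{m,\beta}$. For all $p\in\B$ and
$f\in H^2_{m,\beta}$,
\begin{equation}\label{E:sub}
\|e_p\cdot(f\circ\varphi)\|\le\|e_{\varphi(p)}\,f\|.
\end{equation}
\end{thm}

\begin{proof}
Put $q=\varphi(p)$ and $u=K(\cdot,p)/\sqrt{K(p,p)}=e_p/(e_q\circ\varphi)$. By
\eqref{E:CS}, $K(z,w)-u(z)\overline{u(w)}\succeq0$. Multiplying by the positive
kernel $k(\varphi(z),\varphi(w))$ gives the hypothesis of \eqref{E:test} with
$c=1$ and $\psi=\varphi$. Apply the conclusion to $e_qf$.
\end{proof}

Let $\varphi_n$ be the $n$th iterate of $\varphi$. Throughout the paper we
write $a_n=\varphi_n(0)$, with $a_0=0$.

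\begin{cor}\label{C:norm}
If $\varphi\in\mathcal S_{m,\beta}$, then $C_\varphi$ is bounded on
$H^2_{m,\beta}$, and for every $n\ge1$
\begin{equation}\label{E:norm}
\frac1{(1-|a_n|^2)^{\beta/2}}\le\|C_\varphi^n\|
\le\left(\frac{1+|a_n|}{1-|a_n|}\right)^{\beta/2}
\le\frac{2^\beta}{(1-|a_n|^2)^{\beta/2}} .
\end{equation}
\end{cor}

\begin{proof}
Boundedness follows from \eqref{E:sub} with $p=0$ and Lemma~\ref{L:mult}. Using
\eqref{E:sub} at $a_0,\dots,a_{n-1}$ in turn gives
$\|C_\varphi^nf\|\le\|e_{a_n}f\|$, and the lemma gives the upper bound. The
lower bound holds because $(C_\varphi^n)^*k_0=k_{a_n}$ and $\|k_0\|=1$.
\end{proof}

\section{Linear fractional maps}\label{S:lft}

A self-map of $\B$ is \emph{linear fractional} \cite{CM} if it can be written
as
\[
\varphi(z)=\frac{Az+B}{g(z)},\qquad g(z)=\ip zC+D,
\]
with $A$ a square matrix, $B,C\in\mathbb C^m$, $D\in\mathbb C$, and $g$
zero-free in $\B$. The case $\beta=1$ of the following theorem is due to Jury
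\cite{J-lft}.

\begin{thm}\label{T:lft}
If $\varphi$ is a linear fractional self-map of $\B$, then its kernel $K$ is
positive for every $\beta>0$.
\end{thm}

\begin{proof}
The kernel of the linear fractional map $z\mapsto\varphi(rz)$ tends pointwise
to $K$ as $r\uparrow1$. We may therefore assume that $g\ne0$ and $|\varphi|<1$
on the closed ball. Put
\begin{align*}
Q(z,w)&=g(z)\overline{g(w)}-\ip{Az+B}{Aw+B}\\
&=g(z)\overline{g(w)}\,\bigl(1-\ip{\varphi(z)}{\varphi(w)}\bigr).
\end{align*}
Since $Q(z,z)>0$ on the closed ball, the quotient $Q(z,z)/(1-|z|^2)$ tends to
infinity at the sphere. So it attains a minimum $t>0$ at some $z_0\in\B$. The
Hermitian kernel
\[
R(z,w)=Q(z,w)-t(1-\ip zw)
\]
is affine in $z$ and in $\overline w$, and $R(z_0,z_0)=0$. Hence
\[
R(z_0+x,z_0+y)=\ip xv+\ip vy+\ip{Px}y
\]
for some vector $v$ and Hermitian matrix $P$. By the choice of $t$, this is
nonnegative for all small $x=y$. That forces $v=0$ and $P\ge0$, so $R\succeq0$.

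It follows that
\[
E(z,w)=\frac{R(z,w)}{Q(z,w)}
=R(z,w)\cdot\frac1{g(z)\overline{g(w)}}\cdot
\frac1{1-\ip{\varphi(z)}{\varphi(w)}}
\]
is a product of positive kernels. Since $1-E=t(1-\ip zw)/Q$, we have
$E(z,z)<1$, and so $|E|<1$ by Cauchy--Schwarz. The same identity gives
\[
K(z,w)=t^\beta\,g(z)^{-\beta}\,\overline{g(w)^{-\beta}}\,
\bigl(1-E(z,w)\bigr)^{-\beta},
\]
which is positive. (Here $g^{-\beta}$ is any holomorphic branch. The branches
on the two sides match because they agree on the diagonal and $\B\times\B$ is
connected.)
\end{proof}

Positivity of $R$ is the Krein space contractivity established in \cite{CM},
and is an instance of the S-lemma of optimization theory \cite{PT}. The last
formula is a rearrangement of the factorization in \cite{J-lft}, chosen so that
real powers can be taken.

\section{Spectral radii}\label{S:rad}

A holomorphic self-map $\varphi$ of $\B$ is called \emph{elliptic} if it has a
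fixed point in $\B$. Otherwise, by the Denjoy--Wolff theorem of Herv\'e
\cite{Herve} and MacCluer \cite{Mac}, its iterates converge locally uniformly
to a point $\zeta\in\partial\B$. We use only that $a_n\to\zeta$.

\begin{defn}
The \emph{dilatation coefficient} of a non-elliptic map is
\[
\alpha=\liminf_{z\to\zeta}\Delta(z),\qquad\text{where}\quad
\Delta(z)=\frac{1-|\varphi(z)|^2}{1-|z|^2}.
\]
\end{defn}

We write $r(C_\varphi)$ for the spectral radius on $H^2_{m,\beta}$.

\begin{thm}\label{T:ell}
If $\varphi\in\mathcal S_{m,\beta}$ is elliptic, then $r(C_\varphi)=1$.
\end{thm}

\begin{proof}
Let $\varphi(p)=p$. By \eqref{E:sub}, $C_\varphi$ is a contraction for the norm
$\|e_pf\|$, which is equivalent to $\|f\|$ by Lemma~\ref{L:mult}. Thus
$r(C_\varphi)\le1$, and equality holds because $C_\varphi1=1$.
\end{proof}

For non-elliptic maps, \eqref{E:norm} reduces the problem to the decay of
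$1-|a_n|^2$. The limit below is a case of the theorem of Arosio and Bracci
\cite{AB}, and we claim no priority for it or for the two inequalities that
prove it. The first is the argument of Cowen used in \cite{J-lft} for parabolic
maps. The second comes from iterating Julia's inequality, as is also done
within the hyperbolic computation of \cite{J-lft}. The idea of obtaining
Julia's inequality from Cauchy--Schwarz goes back to Sarason \cite{Sar}.

\begin{thm}\label{T:orbit}
If $\varphi\in\mathcal S_{m,\beta}$ is non-elliptic, then $0<\alpha\le1$ and
\[
\lim_{n\to\infty}(1-|a_n|^2)^{1/n}=\alpha .
\]
\end{thm}

\begin{proof}
We have
\begin{equation}\label{E:prod}
1-|a_n|^2=\Delta(a_0)\Delta(a_1)\cdots\Delta(a_{n-1}).
\end{equation}
Since $a_j\to\zeta$, the definition of $\alpha$ gives
$\liminf\Delta(a_j)\ge\alpha$. Taking geometric means,
\[
\liminf_{n\to\infty}(1-|a_n|^2)^{1/n}\ge\alpha .
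\]
The product \eqref{E:prod} tends to $0$, so $\Delta(a_j)\le1$ for infinitely
many $j$. In particular $\alpha\le1$.

For the opposite bound, choose $p_i\to\zeta$ such that $\Delta(p_i)\to\alpha$
and $\varphi(p_i)$ converges to a point $\eta$ of the closed ball. Take
$\beta$th roots in $|K(z,p_i)|^2\le K(z,z)K(p_i,p_i)$ and let $i\to\infty$.
This gives
\begin{equation}\label{E:julia}
|1-\ip{\varphi(z)}\eta|^2\le\alpha\,\Delta(z)\,|1-\ip z\zeta|^2
\qquad(z\in\B).
\end{equation}
The left side is nonzero, so $\alpha>0$. Letting $z$ run through the points
$a_j$ with $\Delta(a_j)\le1$ gives $\ip\zeta\eta=1$ in the limit, so
$\eta=\zeta$. Now multiply the inequalities \eqref{E:julia} for
$z=a_0,\dots,a_{n-1}$. By \eqref{E:prod},
\[
|1-\ip{a_n}\zeta|^2\le\alpha^n(1-|a_n|^2).
\]
As $|1-\ip{a_n}\zeta|\ge1-|a_n|\ge\frac12(1-|a_n|^2)$, we conclude that
$1-|a_n|^2\le4\alpha^n$.
\end{proof}

We can now assemble the main theorem.

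\begin{thm}\label{T:main}
Let $\beta\ge1$ be real and let $\varphi$ be a linear fractional self-map of
$\B$. Then $\varphi\in\mathcal S_m$, the operator $C_\varphi$ is bounded on
$H^2_{m,\beta}$, and
\[
\left(\frac1{1-|\varphi(0)|^2}\right)^{\beta/2}\le\|C_\varphi\|
\le\left(\frac{1+|\varphi(0)|}{1-|\varphi(0)|}\right)^{\beta/2}.
\]
Its spectral radius is
\[
r(C_\varphi)=
\begin{cases}
1&\text{if $\varphi$ is elliptic},\\
\alpha^{-\beta/2}&\text{otherwise}.
\end{cases}
\]
The same norm bounds and formula hold for every
$\varphi\in\mathcal S_{m,\beta}$, and hence for every Schur--Agler map when
$\beta$ is an integer.
\end{thm}

\begin{proof}
By Theorem~\ref{T:lft}, linear fractional maps lie in $\mathcal S_m$ and in
$\mathcal S_{m,\beta}$. For $\varphi\in\mathcal S_{m,\beta}$, the norm bounds
are the case $n=1$ of Corollary~\ref{C:norm}, and the elliptic case is
Theorem~\ref{T:ell}. In the remaining case, Gelfand's formula, \eqref{E:norm}
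and Theorem~\ref{T:orbit} give
\[
r(C_\varphi)=\lim_{n\to\infty}\|C_\varphi^n\|^{1/n}
=\lim_{n\to\infty}(1-|a_n|^2)^{-\beta/(2n)}=\alpha^{-\beta/2}.\qedhere
\]
\end{proof}

The statement for Schur--Agler maps is the conjecture of \cite{J-lft}, taken up
in \cite{J-val}. The proof needs no information about the direction in which
$a_n$ approaches $\zeta$, nor about convergence of the individual ratios
$\Delta(a_n)$.

\begin{rem}
For linear fractional maps, boundedness and the spectral radius formula also
hold when $0<\beta<1$, which is outside the range of \cite{J-lft}. Only
Lemma~\ref{L:mult} used $\beta\ge1$, and a standard estimate for complete Pick
kernels replaces it. For $0<\beta<1$ the kernel $b=1-1/k$ is positive, because
$1-(1-x)^\beta$ has nonnegative Taylor coefficients. With
$\rho=\sqrt{b(q,q)}<1$, \eqref{E:CS} gives
\begin{align*}
&\bigl(\rho^2-b(z,q)b(q,w)\bigr)k(z,w)\\
&\qquad=\rho^2+\bigl(\rho^2b(z,w)-b(z,q)b(q,w)\bigr)k(z,w)\succeq0 .
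\end{align*}
By \eqref{E:test}, $b(\cdot,q)$ is a multiplier of norm at most $\rho$. So
$k_q=1/(1-b(\cdot,q))$ is an invertible multiplier of norm at most
$1/(1-\rho)\le2/(1-\rho^2)=2\|k_q\|^2$. The proof of Corollary~\ref{C:norm} now
gives $\|k_{a_n}\|\le\|C_\varphi^n\|\le2\|k_{a_n}\|$, and the proofs of
Theorems~\ref{T:ell} and~\ref{T:orbit} are unchanged.
\end{rem}

\end{document}
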